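\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}

\title{\large\bf EXACT RATES OF CONVERGENCE TO RANDOM LAGUERRE-P\'OLYA FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
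\maketitle

\begin{abstract}
Assiotis proved that the rescaled characteristic polynomials of the corners of an infinite unitarily invariant Hermitian matrix, and their $\beta$-ensemble analogues, converge almost surely to a random Laguerre-P\'olya function. We determine the size and shape of the error, for every such model and without moment assumptions. After multiplication by $\sqrt N$, the error converges to a Gaussian entire function whose covariance is given by the de Branges kernel of the limit. It obeys a functional law of the iterated logarithm, which gives the exact almost sure rate with its constant, and a Gaussian concentration bound at finite $N$. The limit theorems hold in every Fock space containing the limit. Under moment conditions on the weights or entries, they extend to interlacing arrays with general i.i.d.\ weights and to exchangeable Hermitian matrices.
\end{abstract}

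\section{Introduction}

Local limits of random matrices can be described by random entire functions, which arise as limits of characteristic polynomials. Once such a limit is known to exist, one would like to know how fast it is approached and what the error looks like. We answer both questions for all unitarily invariant infinite Hermitian matrices and all consistent $\beta$-ensembles.

Limits of this kind were constructed for Haar unitary matrices in \cite{CNN}, for circular $\beta$-ensembles in \cite{VV}, for the Hua-Pickrell and hard edge families in \cite{LV}, and at the soft edge in \cite{LP}. Assiotis \cite[Theorems 3.1 and 4.3]{A} then proved a general theorem, using the classification results of \cite{Pickrell,OV,BO,AN}. If $\bH$ is any infinite unitarily invariant Hermitian matrix, with $N\times N$ corners $\bH_N$, then $\det(\bI-z\bH_N/N)$ converges almost surely to a Laguerre-P\'olya ($\mathcal{LP}$) function. Every random $\mathcal{LP}$ function arises in this way, and the same holds for general $\beta$. Later, Assiotis, Gunes, Keating and Wei \cite[Theorem 1.7]{AGKW} proved almost sure and $L^p$ convergence of the Taylor coefficients for exchangeable matrices, under moment assumptions. Neither result gives a rate, and the introduction of \cite{A} suggests that for a generic limit nothing beyond convergence should be expected.

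Rates are known for particular ensembles. For Haar unitary matrices coupled as virtual isometries, the rescaled eigenangles converge with error $O(N^{-1/3+\varepsilon})$ \cite{MNN}. Valk\'o and Vir\'ag \cite{VV} constructed a coupling of the circular $\beta$-ensembles in which the characteristic polynomials converge with error $O(N^{-1/2}\log^3N)$; see \cite{LV,LP} for other models. Recently Kwak \cite{Kwak} constructed couplings of the circular and hard edge ensembles in which the inverses of the associated operators converge at the exact order $N^{-1/2}$. These arguments use the special structure of the ensembles concerned.

We show that one formula governs the error for all the models of \cite{A}. Here is a simplified form of Theorems \ref{Unitary} and \ref{Main}.

\begin{theorem*}
Let $\bH$ be an infinite unitarily invariant Hermitian matrix, let $\sE$ be the limit of $\sF_N(z)=\det(\bI-z\bH_N/N)$, and put
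\[
\sK(z_1,z_2)=\frac{\sE(z_1)\sE'(z_2)-\sE'(z_1)\sE(z_2)}{z_1-z_2}.
\]
Conditionally on $\sE$, the function $\sqrt N(\sF_N-\sE)$ converges in law to a centred Gaussian entire function with covariance $z_1z_2\sK(z_1,z_2)$. Almost surely, for every non-empty compact $D\subset\mathbb C$,
\[
\limsup_{N\to\infty}\sqrt{\frac{N}{\log\log N}}\,\max_{z\in D}|\sF_N(z)-\sE(z)|
=\max_{z\in D}|z|\sqrt{\sK(z,\bar z)+|\sK(z,z)|}.
\]
For consistent $\beta$-ensembles the same holds with $\sK$ multiplied by $2/\beta$.
\end{theorem*}

The kernel $\sK$ vanishes identically only when $\sE(z)=e^{-\gamma z}$, so in every other case this is the exact rate. It is the rate along the corners of the given matrix; we do not optimise over other couplings of their laws.

Our proof uses no classification theorem, and this lets us enlarge the class of models in two ways. First, the Gamma weights that define consistent $\beta$-ensembles can be replaced by any positive i.i.d.\ weights with $2+\varepsilon$ moments. Both assertions of the theorem of \cite{A} remain true, and the fluctuations depend on the weights only through their variance. Second, we obtain the central limit theorem and the exact rate for exchangeable matrices (Theorem \ref{Exchangeable}).

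We start from the known fact that passing to a smaller corner differentiates the characteristic polynomial on average \cite{GM,AN}. Reverse martingales of coefficients also underlie \cite{AGKW}, and the same step, with Gamma weights, is studied on the macroscopic scale as a randomised derivative in \cite{GNV,GN}. What we add is a decomposition of the whole polynomial into a Fock space valued reverse martingale and a negligible drift, with an explicit covariance. Our Gaussian limits have relatives in the central limit theorems for Thoma parameters \cite{Bufetov,Meliot} and for eigenvalues of kernel matrices \cite{KG,CH}. The martingale limit theory we need is classical in method \cite{Heyde,SH,Finkelstein,Kuelbs}, and we prove it in the form required.

We leave one question open. For Gamma weights, the law of an array is determined by the law of its limit \cite{AN}. Is this true for general weights?

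Section \ref{SecCriterion} states a general criterion. It is applied to Hermitian matrices in Section \ref{SecMatrices}, and to $\beta$-ensembles and general weights in Section \ref{SecBeta}. The main proofs are in Section \ref{SecProofs}.

\section{Fluctuations around Laguerre-P\'olya functions}\label{SecCriterion}

As in \cite{A}, let $\Omega$ be the set of $\omega=(\alpha^+,\alpha^-,\gamma_1,\gamma_2)$, where $\alpha^\pm$ are non-increasing, non-negative, square summable sequences, $\gamma_1\in\mathbb R$ and $\gamma_2\ge0$. List the non-zero numbers among the $\alpha_i^+$ and $-\alpha_i^-$, with multiplicity, as $(\lambda_j)_{j\ge1}$. The class $\mathcal{LP}$ consists of the functions
\[
\sE_\omega(z)=e^{-\gamma_1z-\gamma_2z^2/2}\prod_j(1-z\lambda_j)e^{z\lambda_j},\qquad\omega\in\Omega.
\]
We give $\Omega$ the topology of locally uniform convergence of $\sE_\omega$. Put $p_1(\omega)=\gamma_1$, $p_2(\omega)=\delta=\gamma_2+\sum_j\lambda_j^2$, and $p_k(\omega)=\sum_j\lambda_j^k$ for $k\ge3$.

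Let $\mathbb W_N=\{\bx\in\mathbb R^N:x_1\ge\dots\ge x_N\}$. Given $\bx^{(N)}\in\mathbb W_N$ we write
\[
a_j^{(N)}=\frac{x_j^{(N)}}N,\qquad p_k^{(N)}=\sum_{j=1}^N\big(a_j^{(N)}\big)^k,\qquad \sF_N(z)=\prod_{j=1}^N\big(1-za_j^{(N)}\big),
\]
and drop the superscript when it is clear. The next statement combines the theorem of Laguerre and P\'olya \cite[Chapter VIII]{Levin} with \cite[Proposition 2.5]{A}.

\begin{prop}\label{LPfact}
If $\sF_N$ converges locally uniformly, then its limit is $\sE_\omega$ for a unique $\omega\in\Omega$. Moreover $\max(a_i^{(N)},0)\to\alpha_i^+$, $\max(-a_{N+1-i}^{(N)},0)\to\alpha_i^-$ and $p_k^{(N)}\to p_k(\omega)$ for all $i,k\ge1$.
\end{prop}

Taking the logarithmic derivative of $\sE_\omega$ gives
\begin{align}
\sK_\omega(z_1,z_2)&\overset{\rm def}{=}\frac{\sE_\omega(z_1)\sE_\omega'(z_2)-\sE_\omega'(z_1)\sE_\omega(z_2)}{z_1-z_2}\nonumber\\
&=\sE_\omega(z_1)\sE_\omega(z_2)\Big(\gamma_2+\sum_j\frac{\lambda_j^2}{(1-z_1\lambda_j)(1-z_2\lambda_j)}\Big).\label{Kernel}
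\end{align}
For $\delta>0$, the function $\pi^{-1}\sK_\omega(z_1,\bar z_2)$ is the reproducing kernel of the de Branges space of $\sE_\omega+i\sE_\omega'$, see \cite{dB}. If $\cN_0,\cN_1,\dots$ are independent standard real Gaussians, then
\begin{equation}\label{GaussianFunction}
\sZ_\omega(z)=z\,\sE_\omega(z)\Big(\sqrt{\gamma_2}\,\cN_0+\sum_j\frac{\lambda_j\cN_j}{1-z\lambda_j}\Big)
\end{equation}
is an entire function with covariance $z_1z_2\sK_\omega(z_1,z_2)$.

For $c>0$, the Fock space $\cH_c$ is the real Hilbert space of entire functions $f=\sum_k f_kz^k$ with real coefficients and
\[
\|f\|_c^2=\frac c\pi\int_{\mathbb C}|f(z)|^2e^{-c|z|^2}\,d^2z=\sum_{k\ge0}\frac{k!}{c^k}f_k^2<\infty.
\]
We have $|f(z)|\le\|f\|_ce^{c|z|^2/2}$, so convergence in $\cH_c$ is stronger than locally uniform convergence. By density of polynomials, also $f(z)=o(e^{c|z|^2/2})$ at infinity. Since $|\sE_\omega(it)|\ge e^{\gamma_2t^2/2}$ for real $t$, we have $\sE_\omega\notin\cH_c$ for $c\le\gamma_2$. The range of $c$ in the next definition is therefore the largest possible. Put $\phi_N=\sqrt{2\log\log N/N}$.

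\begin{defn}\label{DefFluct}
We say that $\sF_N$ converges to $\sE_\omega$ with fluctuation kernel $\sC$, where $\omega$ and $\sC$ may be random, if the following hold almost surely for every $c>\gamma_2$.
\begin{enumerate}
\item[(i)] $\sF_N\to\sE_\omega$ in $\cH_c$.
\item[(ii)] Conditionally on $(\omega,\sC)$, the function $\sqrt N(\sF_N-\sE_\omega)$ converges in law in $\cH_c$ to a centred Gaussian element $\sZ$ with $\EE[\sZ(z_1)\sZ(z_2)]=\sC(z_1,z_2)$.
\item[(iii)] The sequence $(\sF_N-\sE_\omega)/\phi_N$ is relatively compact in $\cH_c$. Its set of limit points is the Cameron-Martin unit ball of $\sZ$, namely $\{\EE[\eta\sZ]:\eta\text{ real},\ \EE\eta^2\le1\}$, computed with $\sC$ fixed.
\end{enumerate}
\end{defn}

The maximum of $|f(z)|^2$ over this ball equals
\[
\max_{\theta\in\mathbb R}\EE\big[(\operatorname{Re}e^{i\theta}\sZ(z))^2\big]=\tfrac12\big(\sC(z,\bar z)+|\sC(z,z)|\big).
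\]
Hence (iii) implies that almost surely, for all non-empty compact $D$,
\begin{equation}\label{ExactRate}
\limsup_{N\to\infty}\sqrt{\frac N{\log\log N}}\max_{z\in D}|\sF_N(z)-\sE_\omega(z)|=\max_{z\in D}\sqrt{\sC(z,\bar z)+|\sC(z,z)|}.
\end{equation}

We now describe the structure shared by our models. Let $\cG_1\supset\cG_2\supset\cdots$ be countably generated $\sigma$-algebras on a standard probability space, with intersection $\cG_\infty$. Write $\EE_N$ and $\PP_N$ for conditioning on $\cG_N$.

\begin{defn}
A random sequence $\bx^{(N)}\in\mathbb W_N$ is fair if each $\bx^{(N)}$ is $\cG_N$-measurable and, for $N\ge2$, there is a $\cG_{N-1}$-measurable probability vector $(w_j^{(N)})_{j\le N}$ with $\EE_Nw_j^{(N)}=1/N$ and
\begin{equation}\label{Recursion}
\prod_{i=1}^{N-1}\big(t-x_i^{(N-1)}\big)=\sum_{j=1}^Nw_j^{(N)}\prod_{i\ne j}\big(t-x_i^{(N)}\big).
\end{equation}
We then put $y_{N,k}=\sum_{j=1}^N(Nw_j^{(N)}-1)(a_j^{(N)})^k$.
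\end{defn}

The variables $y_{N,k}$ are bounded by $\cG_N$-measurable ones, so their conditional moments exist without any integrability assumption.

\begin{thm}\label{Criterion}
Suppose that a fair sequence satisfies, almost surely and for some $q>2$,
\[
\mathrm{(A)}\ \ \sup_N\big(|p_1^{(N)}|+p_2^{(N)}\big)<\infty,\qquad
\mathrm{(B)}\ \ \sup_N\EE_N\big[|y_{N,1}|^q+|y_{N,2}|^q\big]<\infty.
\]
Then almost surely $\sF_N$ converges locally uniformly to some $\sE_\omega$. Suppose also that
\[
\mathrm{(C)}\ \ \EE_N[y_{N,k}y_{N,l}]\longrightarrow c_{kl}\quad\text{almost surely, for all }k,l\ge1.
\]
Then $\sF_N$ converges with a fluctuation kernel $\sC$, which is the entire function with Taylor series
\begin{equation}\label{Covariance}
\sC(z_1,z_2)=\sE_\omega(z_1)\sE_\omega(z_2)\sum_{k,l\ge1}c_{kl}z_1^kz_2^l.
\end{equation}
\end{thm}

\section{Applications to Hermitian matrices}\label{SecMatrices}

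In this section $\bH$ is an infinite random Hermitian matrix and $\bx^{(N)}$ is the spectrum of its top left corner $\bH_N$. Thus $\sF_N(z)=\det(\bI-z\bA_N)$, where $\bA_N=\bH_N/N$.

\subsection{Unitarily invariant matrices}

\begin{thm}\label{Unitary}
Suppose that the law of each $\bH_N$ is invariant under unitary conjugation. Then $\sF_N$ converges to $\sE_\omega$ with fluctuation kernel $z_1z_2\sK_\omega(z_1,z_2)$, and the concentration bound \eqref{ExpBound} below holds.
\end{thm}

\begin{proof}
The spectra form a consistent array with $\beta=2$ by \cite[Proposition 1.7]{AN}. Apply Theorem \ref{Main} with $\sigma=1$.
\end{proof}

Together with \eqref{ExactRate}, this gives the matrix statements in the introduction.

\subsection{Exchangeable matrices}

We call $\bH$ exchangeable if $(\bH_{\tau(i)\tau(j)})_{i,j}$ has the law of $\bH$ for every finite permutation $\tau$. Here $\cG_N$ is the $\sigma$-algebra of events invariant under the permutations of $\{1,\dots,N\}$.

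\begin{thm}\label{Exchangeable}
Let $\bH$ be exchangeable, with $\EE[|\bH_{11}|^q+|\bH_{12}|^{2q}\mid\cG_\infty]<\infty$ almost surely for some $q>2$. Then the limits $Y_k=\lim_NN(\bA_N^k)_{11}$ exist almost surely for $k\ge1$. Moreover $\sF_N$ converges to some $\sE_\omega$ with the fluctuation kernel \eqref{Covariance}, where $c_{kl}=\operatorname{Cov}(Y_k,Y_l\mid\cG_\infty)$.
\end{thm}

\section{Applications to $\beta$-ensembles and general weights}\label{SecBeta}

\subsection{A general fluctuation theorem for consistent arrays}

Fix a random variable $g>0$ with mean $1$, variance $\sigma^2$, and $\EE g^q<\infty$ for some $q>2$. Let $\Lambda_N^g$ be the Markov kernel from $\mathbb W_N$ to $\mathbb W_{N-1}$ defined by \eqref{Recursion} with
\begin{equation}\label{Weights}
w_j=\frac{g_j}{g_1+\dots+g_N},\qquad g_1,\dots,g_N\text{ independent copies of }g.
\end{equation}
The right side of \eqref{Recursion} is the characteristic polynomial of the compression of $\operatorname{diag}(\bx^{(N)})$ to the orthogonal complement of $(\sqrt{w_j})_j$. Its roots are therefore real, interlace with $\bx^{(N)}$, and depend continuously on $\bx^{(N)}$.

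\begin{defn}
A random array $(\bx^{(N)})_{N\ge1}$ is $g$-consistent if, for each $n$, the rows $\bx^{(n)},\bx^{(n-1)},\dots,\bx^{(1)}$ form a Markov chain with kernels $\Lambda_n^g,\dots,\Lambda_2^g$.
\end{defn}

If $g$ is Gamma distributed with shape and rate $\beta/2$, the weights are Dirichlet. We then recover the consistent arrays with parameter $\beta$ of \cite{AN,A}, and $\sigma^2=2/\beta$.

\begin{thm}\label{Main}
The following hold, with no moment assumption on the arrays.
\begin{enumerate}
\item[(a)] For every $g$-consistent array, $\sF_N$ converges to some $\sE_\omega$ with fluctuation kernel $\sigma^2z_1z_2\sK_\omega(z_1,z_2)$. In particular, the Gaussian limit is $\sigma\sZ_\omega$.
\item[(b)] For $L,R\ge1$ there is a constant $C$, depending only on $L$, $R$ and the law of $g$, with the following property. For every $g$-consistent array, $N\ge1$ and $0<\varepsilon\le1$, on the event $|\gamma_1|+\delta<L$,
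\begin{equation}\label{PolyBound}
\PP\Big(\sup_{k\ge N}\max_{|z|\le R}|\sF_k(z)-\sE_\omega(z)|>\varepsilon\,\Big|\,\omega\Big)\le\frac C{N\varepsilon^2}.
\end{equation}
If $\EE e^{tg}<\infty$ for some $t>0$, which is the case for every $\beta>0$, the right side can be replaced by
\begin{equation}\label{ExpBound}
C\exp(-N\varepsilon^2/C).
\end{equation}
\item[(c)] Every probability measure $\nu$ on $\Omega$ is the law of $\omega$ for some $g$-consistent array.
\end{enumerate}
\end{thm}

The fluctuations of the zeros take a particularly simple form. For $\lambda=\alpha_i^+>0$ put $\lambda^{(N)}=a_i^{(N)}$, and for $\lambda=-\alpha_i^-<0$ put $\lambda^{(N)}=a_{N+1-i}^{(N)}$.

\begin{cor}\label{Zeros}
Consider a $g$-consistent array, and let $1/\lambda$ range over finitely many simple zeros of $\sE_\omega$. Conditionally on $\omega$, the variables $\sqrt N(\lambda^{(N)}/\lambda-1)$ converge jointly in law to independent centred Gaussians of variance $\sigma^2$. Almost surely, the set of limit points of each sequence $(\lambda^{(N)}/\lambda-1)/\phi_N$ is $[-\sigma,\sigma]$.
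\end{cor}

\begin{proof}
We have $\lambda^{(N)}\to\lambda$ and $-\sE_\omega(1/\lambda^{(N)})=(\sF_N-\sE_\omega)(1/\lambda^{(N)})$. Fix $R>1/|\lambda|$. Expanding the left side at $1/\lambda$, and using Cauchy's estimate on the right, gives
\[
\frac{\lambda^{(N)}}\lambda-1=\ell_\lambda(\sF_N-\sE_\omega)+o\Big(\max_{|z|\le R}|\sF_N-\sE_\omega|\Big),\qquad\ell_\lambda(f)=\frac{\lambda f(1/\lambda)}{\sE_\omega'(1/\lambda)}.
\]
By \eqref{GaussianFunction}, $\ell_{\lambda_j}(\sZ_\omega)=-\cN_j$. Both claims now follow from Theorem \ref{Main}(a).
\end{proof}

\subsection{The stochastic zeta, Hua-Pickrell and Bessel functions}

The Hua-Pickrell and inverse Laguerre $\beta$-ensembles are consistent, see \cite[Section 4.2]{A}. Hence Theorem \ref{Main} applies to the stochastic Hua-Pickrell and Bessel functions for all admissible parameters.

For example, take the Hua-Pickrell ensemble with parameter $0$ and write $x_j^{(N)}=\cot(\theta_j/2)$. The angles $\theta_j$ form a circular $\beta$-ensemble, whose normalised characteristic polynomial is
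\begin{align*}
\zeta_{\beta,N}(z)&=\prod_{j=1}^N\frac{\sin((\theta_j-z/N)/2)}{\sin(\theta_j/2)}\\
&=\cos^N\Big(\frac z{2N}\Big)\sF_N\Big(N\tan\frac z{2N}\Big)=\sF_N(z/2)+O(N^{-1}),
\end{align*}
locally uniformly. Its limit $\zeta_\beta(z)=\sE_\omega(z/2)$ is the stochastic zeta function of \cite{VV}. By \eqref{ExactRate}, almost surely for all real $t$,
\[
\limsup_{N\to\infty}\sqrt{\frac N{\log\log N}}\,|\zeta_{\beta,N}(t)-\zeta_\beta(t)|=\frac{2|t|}{\sqrt\beta}\sqrt{\zeta_\beta'(t)^2-\zeta_\beta(t)\zeta_\beta''(t)}.
\]
For $\beta=2$ this coupling corresponds to virtual isometries under the Cayley transform, see the introduction of \cite{AN}. So for each fixed eigenangle, Corollary \ref{Zeros} replaces the bound $O(N^{-1/3+\varepsilon})$ of \cite{MNN} by the exact rate.

\section{Proofs}\label{SecProofs}

We may and do assume that $2<q\le3$.

\subsection{Tail sums of reverse martingales}

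Let $\cH$ be a real separable Hilbert space. A \emph{difference sequence} is a sequence of $\cG_{n-1}$-measurable $\xi_n\in\cH$ with $\EE_n\|\xi_n\|<\infty$ and $\EE_n\xi_n=0$. Put $T_{m,n}=\sum_{m<k\le n}\xi_k/k$, which is a martingale as $m$ decreases from $n$. If $\EE_k\|\xi_k\|^2\le s^2$ for all $k$, Doob's inequality gives
\begin{equation}\label{Doob}
\PP_n\Big(\max_{N\le m\le n}\|T_{m,n}\|>r\Big)\le\frac{s^2}{Nr^2}.
\end{equation}
In that case $T_N=\lim_nT_{N,n}$ exists almost surely, by the Cauchy criterion.

We also use the Bernstein inequality of Pinelis \cite[Section 3]{Pinelis}. If $\Gamma$ and $B$ are constants with $\sum_{N<k\le n}\EE_k\|\xi_k/k\|^j\le\frac12j!\,\Gamma^{j-2}B^2$ for all integers $j\ge2$, then
\begin{equation}\label{Bernstein}
\PP_n\Big(\max_{N\le m\le n}\|T_{m,n}\|>r\Big)\le2\exp\Big(-\frac{r^2}{2B^2+2\Gamma r}\Big).
\end{equation}

Multiplying each $\xi_n$ by the indicator of a $\cG_n$-event gives another difference sequence. Wherever these events occur for all large $n$, the tail sums $T_N$ are unchanged for large $N$. We call this \emph{localisation}.

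\begin{lem}\label{Upper}
Let $\limsup_n\EE_n\|\xi_n\|^q<\infty$ almost surely. Then $T_N$ exists almost surely. If also $\limsup_n\EE_n\|\xi_n\|^2\le s^2$ almost surely for a constant $s\ge0$, then
\[
\limsup_N\frac{\|T_N\|}{\phi_N}\le s\ \text{ almost surely},\qquad\limsup_N\PP(\sqrt N\|T_N\|>r)\le\frac{s^2}{r^2}.
\]
\end{lem}

\begin{proof}
By localisation, and by increasing $s$ slightly, we may assume that $s>0$, $\EE_n\|\xi_n\|^q\le L$ and $\EE_n\|\xi_n\|^2\le s^2$ for all $n$, with $L$ constant. Existence and the last bound follow from \eqref{Doob}.

Fix $\kappa\in(1/q,1/2)$. Let $\xi_n'$ be $\xi_n\mathbf 1_{\|\xi_n\|\le n^\kappa}$ minus its conditional mean, and let $T_N'$ be the corresponding tail sums. As $\sum_nLn^{-q\kappa}<\infty$, almost surely only finitely many terms are truncated. The conditional mean has norm at most $Ln^{-\kappa(q-1)}$, and $\kappa(q-1)>1/2$. Hence $T_N-T_N'=o(N^{-1/2})$ almost surely.

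Apply \eqref{Bernstein} to $\xi'$ with $\Gamma=2N^{\kappa-1}$, $B^2=s^2/N$ and $r=\rho s\phi_N$, where $\rho>1$. Since $\Gamma r=o(B^2)$, letting $n\to\infty$ gives
\[
\PP\Big(\sup_{m\ge N}\|T_m'\|>\rho s\phi_N\Big)\le2(\log N)^{-\rho^2+o(1)}.
\]
This is summable along $N=\lceil\rho^k\rceil$. Thus $\limsup_N\|T_N\|/\phi_N\le\rho^{3/2}s$, and we let $\rho\downarrow1$.
\end{proof}

\begin{lem}\label{Limit}
Let $(e_k)_{k\ge0}$ be an orthonormal basis of $\cH$, and let $P_m$ project onto the closed span of $\{e_k:k\ge m\}$. Suppose there are constants $L$, $Q_{kl}$ and $\varepsilon_m\to0$ such that, almost surely,
\begin{gather*}
\limsup_n\EE_n\|\xi_n\|^q<L,\qquad\limsup_n\EE_n\|P_m\xi_n\|^2\le\varepsilon_m^2,\\
\EE_n[\langle e_k,\xi_n\rangle\langle e_l,\xi_n\rangle]\longrightarrow Q_{kl}.
\end{gather*}
Then $\sqrt NT_N$ converges in law to the centred Gaussian with covariance operator $Q$. Almost surely $T_N/\phi_N$ is relatively compact, with limit set $\mathcal B=\{Q^{1/2}h:\|h\|\le1\}$.
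\end{lem}

\begin{proof}
The operator $Q$ is non-negative, and it is trace class by Fatou's lemma.

\emph{Step 1: unit conditional variance.} Let $\eta_n$ be a real difference sequence with $\EE_n\eta_n^2=1$ and $\EE_n|\eta_n|^q$ bounded by a constant. Denote its sums by $S_{N,n}$ and $S_N$, and put $v_{N,n}=N\sum_{N<k\le n}k^{-2}$. If $f$ has bounded derivatives up to order three and $\cN$ is a standard Gaussian, then
\begin{equation}\label{Lindeberg}
\big|\EE_nf(\sqrt NS_{N,n})-\EE f(\sqrt{v_{N,n}}\,\cN)\big|\le C\big(\|f''\|_\infty+\|f'''\|_\infty\big)N^{1-q/2}.
\end{equation}
To see this, follow Lindeberg and replace $\eta_{N+1},\eta_{N+2},\dots,\eta_n$, in this order, by independent standard Gaussians. When $\eta_k$ is replaced, the other summands are $\cG_k$-measurable or independent Gaussians. So the Taylor terms of order at most two cancel, and the remainder is $O((\sqrt N/k)^q)$. Summing over $k$ gives \eqref{Lindeberg}. In particular, $\sqrt NS_N$ converges in law to $\cN$.

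Fix $\varepsilon\in(0,1)$ and an integer $\ell\ge2$ with $(1-\varepsilon)^2<1-1/\ell$. Put $N_k=\ell^k$ and
\[
A_k=\{S_{N_k,N_{k+1}}\ge(1-\varepsilon)\phi_{N_k}\}\in\cG_{N_k}.
\]
Apply \eqref{Lindeberg} to translates of a fixed smooth step function. Since $v_{N_k,N_{k+1}}\to1-1/\ell$, for all large $k$ we get
\[
\PP_{N_{k+1}}(A_k)\ge\PP\Big(\sqrt{v_{N_k,N_{k+1}}}\,\cN\ge(1-\varepsilon)\sqrt{2\log\log N_k}+1\Big)-CN_k^{1-q/2}\ge\frac1k.
\]
Successive conditioning bounds the probability that none of $A_{k_0},\dots,A_{k_1}$ occurs by $\prod_{k=k_0}^{k_1}(1-1/k)$, for large $k_0$. Thus almost surely infinitely many $A_k$ occur. By Lemma \ref{Upper}, $|S_{N_{k+1}}|\le3\ell^{-1/2}\phi_{N_k}$ eventually. Letting $\ell\to\infty$ and then $\varepsilon\to0$, and using Lemma \ref{Upper} for the upper bound, we obtain $\limsup_NS_N/\phi_N=1$.

\emph{Step 2: projections.} Let $u$ be a finite linear combination of the $e_k$. Put $s^2=\langle u,Qu\rangle$ and $s_n^2=\EE_n\langle u,\xi_n\rangle^2$, so that $s_n\to s$. We claim that $\sqrt N\langle u,T_N\rangle$ converges in law to $s\cN$ and that
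\begin{equation}\label{Support}
\limsup_N\langle u,T_N\rangle/\phi_N=\langle u,Qu\rangle^{1/2}\quad\text{almost surely}.
\end{equation}
For $s=0$ this follows from Lemma \ref{Upper}. For $s>0$, adjoin independent uniform signs $\epsilon_n$, adding $\sigma(\epsilon_k:k>n)$ to $\cG_n$. Let $\eta_n=\langle u,\xi_n\rangle/s_n$ if $s_n>s/2$ and $\EE_n\|\xi_n\|^q\le L$, and let $\eta_n=\epsilon_n$ otherwise. Step 1 applies to $\eta_n$. The difference $\langle u,\xi_n\rangle-s\eta_n$ eventually equals $(s_n-s)\eta_n$. By Lemma \ref{Upper}, its tail sums are $o(\phi_N)$ almost surely and $o(N^{-1/2})$ in probability. This proves the claim.

\emph{Step 3: the Hilbert space statements.} Apply Lemma \ref{Upper} to $P_m\xi_n$ and let $m\to\infty$. Together with Step 2, this gives the central limit theorem in $\cH$ and the relative compactness of $T_N/\phi_N$.

Let $\mathcal L$ be the limit set. Using \eqref{Support} for a countable dense set of $u$, we see that $\mathcal L$ has the same support function as the compact convex set $\mathcal B$. Hence $\mathcal L\subset\mathcal B$. Also, whenever $\langle u,Qu\rangle>0$, the set $\mathcal L$ contains the unique maximiser $Qu/\langle u,Qu\rangle^{1/2}$ of $\langle u,\cdot\rangle$ on $\mathcal B$.

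Finally we add a coordinate, as in \cite{Finkelstein}. Apply what we have just proved to $(\xi_n,\epsilon_n)\in\cH\oplus\mathbb R$, with new independent signs and covariance $Q\oplus1$. If $\langle u,Qu\rangle<1$ and $t^2=1-\langle u,Qu\rangle$, then $(Qu,t)$ is a limit point for this sequence, so $Qu\in\mathcal L$. Such points are dense in $\mathcal B$, and therefore $\mathcal L=\mathcal B$.
\end{proof}

\subsection{The general criterion}

For $b>0$, define the $\cG_N$-measurable variable
\[
M_N(b)=\sup_{z\in\mathbb C}\ \max_{|J|\le1}\ e^{-b|z|^2/2}\Big|\prod_{i\notin J}(1-za_i)\Big|,
\]
where $J\subset\{1,\dots,N\}$. For any index set $I$ and $|J|\le1$,
\begin{equation}\label{Growth}
\Big|\prod_{i\notin J}(1-za_i)\Big|\le\exp\Big(\big(|p_1|+(2|I|+1)\sqrt{p_2}\big)|z|+\frac{|z|^2}2\sum_{i\notin I}a_i^2\Big).
\end{equation}
Indeed, we bound the factors with $i\in I$ by $e^{|z|\sqrt{p_2}}$, and the others using $|1-u|\le e^{-\operatorname{Re}u+|u|^2/2}$.

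The next lemma is the key step. Put $\hat z=Nz/(N-1)$ and
\[
X_N(z)=\sum_{j=1}^N(Nw_j-1)\prod_{i\ne j}(1-za_i),\qquad\xi_N(z)=X_N(\hat z).
\]
For a fair sequence, $\xi_N$ is a difference sequence in every $\cH_c$.

\begin{lem}\label{Step}
Write $\sF_{N-1}-\sF_N=\xi_N/N+R_N$. For $c>b>0$ there is a constant $C=C(b,c)$ such that, for $N\ge C$,
\[
\|\xi_N\|_c\le CM_N(b)\big(|y_{N,1}|+|y_{N,2}|+p_2^{(N)}\big),\qquad\|R_N\|_c\le\frac{CM_N(b)}{N^2}.
\]
\end{lem}

\begin{proof}
By \eqref{Recursion}, $\sF_{N-1}(z)=\sum_jw_j\prod_{i\ne j}(1-\hat za_i)$. We also have
\[
\frac1N\sum_j\prod_{i\ne j}(1-\hat za_i)=\sF_N(\hat z)-\frac{\hat z}N\sF_N'(\hat z),\qquad-\frac{\hat z}N=z-\hat z.
\]
Therefore
\[
R_N(z)=\sF_N(\hat z)+(z-\hat z)\sF_N'(\hat z)-\sF_N(z),
\]
which is a second order Taylor remainder. By Cauchy's estimate on circles of radius one,
\[
|R_N(z)|\le\frac{|z|^2}{(N-1)^2}M_N(b)\,e^{b(|\hat z|+1)^2/2}.
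\]
Next, the identity $(1-u)^{-1}=1+u+u^2(1-u)^{-1}$ and $\sum_j(Nw_j-1)=0$ give
\[
X_N(z)=z\sF_N(z)y_{N,1}+z^2\sum_j(Nw_j-1)a_j^2\prod_{i\ne j}(1-za_i).
\]
Since $\sum_j(Nw_j+1)a_j^2=y_{N,2}+2p_2$, it follows that
\[
|X_N(z)|\le M_N(b)\,e^{b|z|^2/2}\big(|z||y_{N,1}|+|z|^2(y_{N,2}+2p_2)\big).
\]
Once $bN^2/(N-1)^2\le(b+c)/2$, we can integrate the squares of these bounds against $e^{-c|z|^2}$, uniformly in $N$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}]
Localise to the events $\{|p_1^{(N)}|+p_2^{(N)}\le L\}$, and take $b=L+1$ and $c=L+2$. On these events $M_N(b)$ is bounded by a constant, by \eqref{Growth} with $I=\emptyset$. By (B) and Lemmas \ref{Upper} and \ref{Step}, the series $\sum_N(\sF_{N-1}-\sF_N)$ converges in $\cH_c$ almost surely on the event that the supremum in (A) is at most $L$. Letting $L\to\infty$ and using Proposition \ref{LPfact} proves the first assertion.

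Now assume (C). The pair $(\omega,(c_{kl}))$ is $\cG_\infty$-measurable, so conditioning on it does not change conditional laws given $\cG_N$. We may thus assume that it is deterministic. The norms $\|\cdot\|_c$ decrease in $c$, so it suffices to treat each rational $c>\gamma_2$. Choose $\gamma_2<b<c'<c$.

In \eqref{Growth}, let $I$ consist of the first $r$ and the last $r$ indices. By Proposition \ref{LPfact},
\[
\limsup_N\sum_{i\notin I}a_i^2\le\delta-\sum_{i\le r}\big((\alpha_i^+)^2+(\alpha_i^-)^2\big),
\]
which is less than $b$ for large $r$. Hence $\sup_NM_N(b)<\infty$ almost surely. By Lemma \ref{Step}, $\limsup_n\EE_n\|\xi_n\|_{c'}^q<\infty$ almost surely, and
\begin{equation}\label{Decomposition}
\sF_N-\sE_\omega=\sum_{n>N}\frac{\xi_n}n+O(N^{-1})\qquad\text{in }\cH_c.
\end{equation}
The $\cG_\infty$-events $\{\limsup_n\EE_n\|\xi_n\|_{c'}^q<L\}$ exhaust the space as $L\to\infty$, so we may condition on one of them.

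We check the hypotheses of Lemma \ref{Limit} in $\cH_c$, with the basis of normalised monomials. We have $\|P_mf\|_c^2\le(c'/c)^m\|f\|_{c'}^2$, so we can take $\varepsilon_m^2=(c'/c)^mL^{2/q}$. As a power series,
\[
\xi_N(z)=\sF_N(\hat z)\sum_{k\ge1}y_{N,k}\hat z^k.
\]
By (C), the conditional covariances of the coefficients of $\xi_N$ therefore converge to the coefficients of \eqref{Covariance}. Lemma \ref{Limit} and \eqref{Decomposition} now give the three statements of Definition \ref{DefFluct}.
\end{proof}

\subsection{Consistent arrays}

By Kolmogorov's extension theorem, we can realise a $g$-consistent array together with its weights. We do this so that $w^{(N)}$ has the law \eqref{Weights} and is independent of
\[
\cG_N=\sigma\big(\bx^{(n)},w^{(n+1)}:n\ge N\big).
\]
The array is then fair. For $u\in\mathbb R^N$, with Euclidean norm $|u|$, put $W_N(u)=\sum_j(Nw_j-1)u_j$.

\begin{lem}\label{WeightLemma}
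There is a constant $C$, depending only on the law of $g$, such that $|W_N(u)|\le N|u|$ and $\EE|W_N(u)|^q\le C|u|^q$. Moreover
\[
\EE[W_N(u)W_N(v)]=\sigma_N^2\Big(\sum_ju_jv_j-\frac1N\sum_ju_j\sum_jv_j\Big),\qquad\sigma_N\to\sigma.
\]
If $\EE e^{tg}<\infty$ for some $t>0$, then also $\EE\exp(|W_N(u)|/C)\le C$ for $|u|\le1$.
\end{lem}

\begin{proof}
The first bound follows from $\sum_j(w_j-1/N)^2\le1$. Put $G=\sum_jg_j$ and $\bar u=N^{-1}\sum_ju_j$. Then
\[
W_N(u)=\frac NG\sum_j(g_j-1)(u_j-\bar u).
\]
The inequality $\EE e^{-tg}\le\exp(-t+t^2\EE g^2/2)$, for $t\ge0$, gives $\PP(G<N/2)\le\exp(-N/(8\EE g^2))$. On $\{G<N/2\}$ we use the first bound. On its complement $N/G\le2$, and we use Rosenthal's inequality for the $q$-th moment. For the exponential moment we use instead $\EE e^{t(g-1)}\le e^{Ct^2}$ for small $|t|$.

The variables $Nw_j-1$ are exchangeable and sum to zero. This gives the form of the covariance, with $(1-1/N)\sigma_N^2=\EE(Nw_1-1)^2$. Finally, $Nw_1-1$ is bounded in $L^q$ and converges in law to $g-1$, so $\sigma_N\to\sigma$.
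\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(a)]
The main task is to verify (A) without integrability. Put
\[
m_N=p_1^{(N)},\qquad U_N=\sum_j\big(x_j^{(N)}-m_N\big)^2,\qquad V_N=\frac{U_N}{N(N-1)}.
\]
Then $p_2^{(N)}=(1-1/N)V_N+m_N^2/N$. Let $u_j=(x_j^{(N)}-m_N)/\sqrt{U_N}$, with $u=0$ if $U_N=0$. Define $\chi_N=W_N(u)$ and $\psi_N=W_N((u_j^2)_j)$.

Translate both rows in \eqref{Recursion} by $m_N$ and compare the two coefficients following the leading one. With $d=\sum_jw_j(x_j^{(N)}-m_N)=\sqrt{U_N}\chi_N/N$, this gives
\begin{align*}
\sum_i\big(x_i^{(N-1)}-m_N\big)&=-d,\\
\sum_i\big(x_i^{(N-1)}-m_N\big)^2&=U_N-2\sum_jw_j\big(x_j^{(N)}-m_N\big)^2+d^2.
\end{align*}
Consequently, for $N\ge3$,
\begin{equation}\label{MeanVariance}
m_{N-1}-m_N=-\frac{\sqrt{V_N}\,\chi_N}{\sqrt{N(N-1)}},\qquad V_{N-1}=V_N\Big(1-\frac{2\psi_N}{N-2}+\frac{\chi_N^2}{N(N-1)}\Big).
\end{equation}
Write the last bracket as $1+\tau_N/N+r_N$, where
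\[
\tau_N=-\frac{2N\psi_N}{N-2}+\frac{\chi_N^2-\EE_N\chi_N^2}{N-1},\qquad 0\le r_N=\frac{\EE_N\chi_N^2}{N(N-1)}\le\frac C{N^2}.
\]
Since $|\chi_N|\le N$, the difference sequence $\tau_N$ satisfies $|\tau_N|\le C(|\psi_N|+|\chi_N|+1)$. Hence $\EE_N\tau_N^2\le C$, and both $\sum_N\tau_N/N$ and $\sum_N\tau_N^2/N^2$ converge almost surely.

It follows that $\prod_{N>N_0}(1+\tau_N/N+r_N)$ converges to a positive limit, for a sufficiently large random $N_0$. By \eqref{MeanVariance}, $V_N$ has a finite limit. Localising to $\{V_N\le L\}$, the first identity in \eqref{MeanVariance} then shows that $m_N$ converges. This proves (A).

We have $y_{N,k}=W_N((a_j^k)_j)$ and $\sum_ja_j^{2k}\le(p_2^{(N)})^k$. So Lemma \ref{WeightLemma} gives (B), and $\sF_N$ converges to some $\sE_\omega$. By the same lemma and Proposition \ref{LPfact},
\[
\EE_N[y_{N,k}y_{N,l}]=\sigma_N^2\Big(p_{k+l}^{(N)}-\frac{p_k^{(N)}p_l^{(N)}}N\Big)\longrightarrow\sigma^2p_{k+l}(\omega).
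\]
Thus (C) holds. By \eqref{Kernel}, the series \eqref{Covariance} equals $\sigma^2z_1z_2\sK_\omega(z_1,z_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(b)]
Let $\Pi$ stand for $C/(N\varepsilon^2)$, or for \eqref{ExpBound} in the exponentially integrable case. Constants may change from line to line and depend only on $L$, $R$ and the law of $g$. We first show that the chain run downwards from any row $\bx^{(n)}$ with $|p_1^{(n)}|+p_2^{(n)}\le L$ satisfies
\begin{equation}\label{Finite}
\PP_n\Big(\max_{N\le k\le n}\max_{|z|\le R}|\sF_k(z)-\sF_n(z)|>\varepsilon\Big)\le\Pi.
\end{equation}
By enlarging $C$ we may assume that $N\varepsilon^2$, and hence $N$ and $N\varepsilon$, exceed any prescribed constant.

Call a difference sequence $\eta_k$ regular if $\EE_k\|\eta_k\|^2\le C$, or, in the exponential case, if $\EE_k\exp(\|\eta_k\|/C)\le C$. For a regular sequence and any fixed constant $C'$,
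\[
\PP_n\Big(\max_{N\le m\le n}\Big\|\sum_{m<k\le n}\frac{\eta_k}k\Big\|>\frac\varepsilon{C'}\Big)\le\Pi.
\]
This follows from \eqref{Doob}, or from \eqref{Bernstein} with $\Gamma=C/N$ and $B^2=2C^3/N$. We apply it three times. In each case regularity comes from Lemma \ref{WeightLemma}.

First take $\eta_k=\tau_k$. We have $V_n\le2L$ and $V_{k-1}\le V_k\exp(\tau_k/k+r_k)$. So outside an event of probability $\Pi$, we have $V_k\le L_1$ for $N\le k\le n$, where $L_1$ is a constant.

Next take $\eta_k=k(m_{k-1}-m_k)\mathbf 1_{V_k\le L_1}$. Outside a further such event, $|m_k|\le L+1$ in the same range. Hence $|p_1^{(k)}|+p_2^{(k)}\le L_2$ there, where $L_2$ is a constant.

Finally take $\eta_k=\xi_k\mathbf 1\{|p_1^{(k)}|+p_2^{(k)}\le L_2\}$ in $\cH_c$, with $b=L_2+1$ and $c=L_2+2$. It is regular by \eqref{Growth} and Lemma \ref{Step}. Outside a third such event, the martingale part of $\sF_k-\sF_n$ is at most $\varepsilon/2$ on $|z|\le R$. The remainders contribute at most $C/N\le\varepsilon/2$. This proves \eqref{Finite}.

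If $|\gamma_1|+\delta<L$, the condition on $\bx^{(n)}$ holds for all large $n$. If the event in \eqref{PolyBound} occurs, so does the event in \eqref{Finite} for all large $n$. Since $\omega$ is $\cG_\infty$-measurable, Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(c)]
Let $\omega$ have law $\nu$, and write $\sE_\omega(z)=\sum_kb_kz^k$. The Jensen polynomials
\[
J_n(z)=\sum_{k=0}^n\frac{n!}{(n-k)!\,n^k}\,b_kz^k
\]
have only real zeros and converge locally uniformly to $\sE_\omega$ \cite[Chapter VIII]{Levin}. Define $\bx^{(n)}\in\mathbb W_n$ by $\sF_n=J_n$, and run the chain downwards from this row. Call the resulting law $\PP^{(n)}$. By \eqref{Finite} and Proposition \ref{LPfact}, for all $N$, $L$, $R$ and $\varepsilon\le1$,
\begin{equation}\label{Tight}
\limsup_n\PP^{(n)}\Big(\max_{|z|\le R}|\sF_N-\sE_\omega|>2\varepsilon\Big)\le\nu(|\gamma_1|+\delta\ge L)+\frac{C(L,R)}{N\varepsilon^2}.
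\end{equation}
A bound for $\sF_N$ on the unit disc bounds $p_2^{(N)}$, and hence the row $\bx^{(N)}$. By interlacing it also bounds all lower rows. Taking $L$ and then $N$ large in \eqref{Tight}, we see that every fixed row is tight as $n\to\infty$.

Pass to a subsequence along which $\omega$ and all fixed rows converge jointly in law. The kernels $\Lambda_N^g$ are weakly continuous, so the limiting array is $g$-consistent. The event in \eqref{Tight} is open, so the same bound holds in the limit. Thus $\sF_N\to\sE_\omega$ in probability, and the almost sure limit given by (a) is $\sE_\omega$.
\end{proof}

\subsection{Exchangeable matrices}

\begin{proof}[Proof of Theorem \ref{Exchangeable}]
By conditioning on $\cG_\infty$-events, we may assume that $\EE[|\bH_{11}|^q+|\bH_{12}|^{2q}]<\infty$. The operator $\EE_N$ averages over the permutations of $\{1,\dots,N\}$.

Let $\Pi_j$ be the spectral projection of $\bH_N$ for the eigenvalue $x_j^{(N)}$, and put $w_j=(\Pi_j)_{NN}/\operatorname{rank}\Pi_j$. These weights are $\cG_{N-1}$-measurable and have conditional mean $1/N$. Cramer's rule gives \eqref{Recursion}, so the spectra are fair. With $Y_{N,k}=N(\bA_N^k)_{11}$ we have $y_{N,k}=N(\bA_N^k)_{NN}-\EE_NY_{N,k}$. Hence
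\[
\EE_N[y_{N,k}y_{N,l}]=\operatorname{Cov}(Y_{N,k},Y_{N,l}\mid\cG_N),\qquad\EE_N|y_{N,k}|^q\le2^q\EE_N|Y_{N,k}|^q.
\]

\emph{Conditions (A) and (B).} Consider the averages
\[
h_N=\frac1N\sum_{i\le N}|\bH_{ii}|^q,\qquad h_N'=\frac1{N^2}\sum_{i\ne j\le N}|\bH_{ij}|^{2q}.
\]
They are almost surely bounded, by reverse martingale convergence. H\"older's inequality then gives (A). Since $Y_{N,1}=\bH_{11}$ and $Y_{N,2}=N^{-1}\sum_{j\le N}|\bH_{1j}|^2$, we have
\[
\EE_N|Y_{N,1}|^q=h_N,\qquad\EE_N|Y_{N,2}|^q\le2^q\big(N^{1-q}h_N^2+h_N'\big),
\]
which gives (B). Note that this argument applies to any exchangeable matrix for which $h_N$ and $h_N'$ are almost surely bounded.

\emph{Convergence of $Y_{N,k}$.} The sequence $(\bH_{i1})_{i\ge2}$ is exchangeable, so $N^{-1}\sum_{2\le i\le N}|\bH_{i1}|^{2q}$ is almost surely bounded. The previous step therefore applies to both exchangeable matrices
\[
(\bH_{ij})_{i,j\ge2}\qquad\text{and}\qquad(\bH_{ij}+\bH_{i1}\bH_{1j})_{i,j\ge2}.
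\]
Let $\bB_N$ be $\bA_N$ without its first row and column, and let $r=(\bH_{i1})_{2\le i\le N}$. By the first part of Theorem \ref{Criterion}, both $\det(\bI-z\bB_N)$ and $\det(\bI-z(\bB_N+rr^*/N))$ converge locally uniformly, to functions equal to $1$ at $0$. The second divided by the first is $1-z\rho_N(z)$, where
\[
\rho_N(z)=N^{-1}r^*(\bI-z\bB_N)^{-1}r.
\]
So $\rho_N$ converges uniformly near $0$ to some $\rho$. By the Schur complement formula,
\[
\sum_{k\ge1}Y_{N,k}z^k=N\Big[\Big(1-\frac{z\bH_{11}+z^2\rho_N(z)}N\Big)^{-1}-1\Big]\longrightarrow z\bH_{11}+z^2\rho(z)
\]
uniformly near $0$. Thus each $Y_{N,k}$ has an almost sure limit $Y_k$.

\emph{Condition (C).} By Doob's inequality,
\[
\Theta=\sup_{N\ge2}\frac1{N-1}\sum_{j=2}^N|\bH_{1j}|^2
\]
belongs to $L^q$. For $k\ge2$ we have $|Y_{N,k}|\le(p_2^{(N)})^{(k-2)/2}Y_{N,2}$. Also $|\bH_{11}|/N\le(p_2^{(N)})^{1/2}$. Hence, for all $k\ge1$,
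\[
|Y_{N,k}|\le\big(1+p_2^{(N)}\big)^{k/2}\big(|\bH_{11}|+\Theta\big).
\]
The first factor is $\cG_N$-measurable and converges, and the second lies in $L^2$. Divide by the first factor and apply dominated convergence for conditional expectations along a decreasing filtration. This gives $\operatorname{Cov}(Y_{N,k},Y_{N,l}\mid\cG_N)\to\operatorname{Cov}(Y_k,Y_l\mid\cG_\infty)$ almost surely, and Theorem \ref{Criterion} applies.
\end{proof}

\end{document}
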